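\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Cores and Coarse Thresholds in the Semi-Random Process]{Cores and Coarse Thresholds in the Semi-Random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the semi-random graph process, a player is shown one uniformly random vertex of $[n]$ per round and joins it to a vertex of her choice. Behague, Marbach, Pra\l{}at and Ruci\'nski proved that a fixed graph of degeneracy $d\ge2$ takes $n^{1-1/d}$ rounds to build. These thresholds are coarse, and Friedgut's theorem for the binomial random graph suggests that there should be no other coarse thresholds.

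We prove that this is true below $n^{2/3}$, for all increasing graph properties, and false in general. For every real $\alpha\in[5/7,1)$, rational or not, $n^\alpha$ is a coarse threshold of an increasing graph property. For $\alpha>3/4$ the property can be the containment of a single graph $H_n$. We also determine the threshold for a non-empty $k$-core. It is $n^{1-2/(k+3)}$ for odd $k\ge3$ and $n^{1-2k/(k^2+4k-4)}$ for even $k$, and it is always coarse.
\end{abstract}

\section{Introduction}

Friedgut~\cite{Friedgut} showed that coarse thresholds in the binomial random graph have a local cause. A graph property with a coarse threshold can be approximated by the property of containing a graph from a list of graphs of bounded size. As a consequence, coarse thresholds occur only near rational powers of $n$. This paper asks whether the same holds in the \emph{semi-random graph process} of~\cite{BHKPSS}, where a player controls one end of each edge.

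\subsection{Definitions}

Let $G_0$ be the edgeless graph on $[n]=\{1,\dots,n\}$. In round $s$, a vertex $u_s$, the \emph{square}, is drawn uniformly from $[n]$, independently of the past. The player sees it, picks a vertex $v_s\ne u_s$, the \emph{circle}, and adds the edge $u_sv_s$ to obtain $G_s$. Edges may be repeated, but properties and subgraphs always refer to the underlying simple graph. Each edge of that graph is directed from the square to the circle of the round in which it first appeared.

A \emph{property} $\cP$ is a family of graphs on $[n]$, depending on $n$, that is closed under isomorphism and under adding edges. Let $f_\cP(t)$ be the maximum of $\Prob(G_{\lfloor t\rfloor}\in\cP)$ over all strategies. The maximum is attained by a deterministic strategy. We write $a\ll b$ for $a=o(b)$, and \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$. A function $\tau=\tau(n)$ is
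\begin{itemize}
\item[(a)] a \emph{threshold} for $\cP$ if $f_\cP(t)\to0$ whenever $t\ll\tau$ and $f_\cP(t)\to1$ whenever $t\gg\tau$;
\item[(b)] a \emph{sharp threshold} if $f_\cP((1-\varepsilon)\tau)\to0$ and $f_\cP((1+\varepsilon)\tau)\to1$ for every $\varepsilon>0$;
\item[(c)] a \emph{coarse threshold} if it is a threshold and, for every constant $c>0$,
\[
0<\liminf_{n\to\infty} f_\cP(c\tau)\le\limsup_{n\to\infty} f_\cP(c\tau)<1.
\]
\end{itemize}
A property with a coarse threshold has no sharp one. The \emph{degeneracy} of a graph is the largest minimum degree of any of its subgraphs. Thus a graph has a non-empty \emph{$k$-core} exactly when its degeneracy is at least $k$.

\subsection{Main Results}

The local thresholds of the process are known. In the next theorem the upper bound is from~\cite{BHKPSS}, and the lower bound for general $H$ is due to Behague, Marbach, Pra\l{}at and Ruci\'nski~\cite{BMPR}.

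\begin{theorem}[\cite{BHKPSS,BMPR}]\label{thm:fixed}
If $H$ is a fixed graph of degeneracy $d\ge1$, then $n^{1-1/d}$ is a threshold for containing $H$.
\end{theorem}

MacRury and Surya~\cite{MS} deduced that containing a member of a fixed finite list of graphs, none a forest, has no sharp threshold. An analogue of Friedgut's theorem would supply the converse, and would confine coarse thresholds to the exponents $1/2,2/3,3/4,\dots$. Our main result shows that this picture is right at the first two exponents and then breaks down.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] Every property with a threshold $\tau$ such that $\tau\ll n^{1/2}$ or $n^{1/2}\ll\tau\ll n^{2/3}$ has a sharp threshold.
\item[(b)] For every real $\alpha\in\{1/2,2/3\}\cup[5/7,1)$, some property has coarse threshold $n^\alpha$. If $\alpha>3/4$, it can be taken to be the containment of a single graph $H_n$.
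\end{itemize}
\end{theorem}

This decides which exponents in $[0,1)$ belong to coarse thresholds, except for the interval $(2/3,5/7)$, which we leave open. If $\alpha$ is not of the form $1-1/d$, the properties in part~(b) cannot be local. Indeed, by Theorem~\ref{thm:fixed}, each fixed graph can either be built a.a.s.\ in $o(n^\alpha)$ rounds, or is a.a.s.\ absent after $O(n^\alpha)$ rounds of any strategy.

Part~(b) comes from three explicit results. The first determines how long it takes to reach a given degeneracy when the order of the graph is unrestricted. For $k\ge2$, put
\[
\beta_k=\begin{cases}(k+3)/2&\text{if $k$ is odd,}\\ k/2+2-2/k&\text{if $k$ is even.}\end{cases}
\]

\begin{theorem}\label{thm:core}
For every fixed $k\ge2$, the property of having a non-empty $k$-core has coarse threshold $n^{1-1/\beta_k}$.
\end{theorem}

For $k=2,3,4,5,6$ the exponents are $1/2$, $2/3$, $5/7$, $3/4$ and $11/14$. So the lower bound in Theorem~\ref{thm:fixed} holds for graphs of any order when $d\le3$, while for $d\ge4$ some large graphs of degeneracy at least $d$ appear polynomially earlier. The other two results fill the gaps between the exponents of Theorem~\ref{thm:fixed}.

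\begin{theorem}\label{thm:small}
Let $10\le N=N(n)\le n^{1/7}$. The property of containing a subgraph with minimum degree at least $4$ and at most $N$ vertices has coarse threshold $(n^3/N)^{1/4}$.
\end{theorem}

\begin{theorem}\label{thm:graph}
Fix $d\ge5$, and let $N=N(n)\ge1$ be a power of $2$ with $N\ll n^{1/(d-1)}$. There is a graph $H_n$ with degeneracy $d$ and $\Theta(N)$ vertices such that containing $H_n$ has coarse threshold $(n^{d-1}/N)^{1/d}$.
\end{theorem}

To deduce Theorem~\ref{thm:main}(b), use Theorem~\ref{thm:core} for $\alpha\in\{1/2,2/3\}$, and Theorem~\ref{thm:small} with $N=\max\{10,\lfloor n^{3-4\alpha}\rfloor\}$ for $\alpha\in[5/7,3/4]$. For $\alpha>3/4$, choose $d\ge5$ with $1-\frac1{d-1}<\alpha\le1-\frac1d$, and use Theorem~\ref{thm:graph} with $N=\Theta(n^{d-1-\alpha d})$.

\subsection{Background}

Most work on targets of growing order concerns spanning structures, which take at least linearly many rounds. Examples are perfect matchings~\cite{GMP}, Hamilton cycles~\cite{FGMPS}, triangle factors~\cite{PS} and graphs of given maximum degree~\cite{BGHK,ACEKSS}. Growing cliques and the chromatic number were studied in~\cite{GKP}. The methods of~\cite{BMPR} are designed for fixed graphs, and its authors point out that their results do not cover growing ones. In the Erd\H{o}s--R\'enyi process, the $k$-core with $k\ge3$ has a sharp threshold at a linear number of edges~\cite{PSW}, in contrast with Theorem~\ref{thm:core}.

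The closest earlier work is that of MacRury and Surya~\cite{MS}. They proved that a threshold $\tau$ is sharp if any one missing edge can be replaced, with high enough probability, in $o(\sqrt\tau)$ rounds. From this they derived sharp thresholds for perfect matchings and Hamilton cycles. As far as we know, all previously published coarse thresholds of the process come from subgraphs of bounded size.

We borrow three ideas. Attaching a new vertex by letting many candidates compete is the strategy behind the upper bound in Theorem~\ref{thm:fixed}. Granting the player free moves, chosen by looking at her conditional winning probability, is the method of~\cite{MS}. The multiplicative rule for these moves in Lemma~\ref{lem:steer} is modelled on the online tampering algorithm of Etesami, Mahloujifar and Mahmoody~\cite{EMM}.

\subsection{Organization}

Section~\ref{sec:tools} contains three general lemmas. Theorems~\ref{thm:core} and~\ref{thm:small} are proved in Section~\ref{sec:cores}, Theorem~\ref{thm:graph} in Section~\ref{sec:graph}, and Theorem~\ref{thm:main}(a) in Section~\ref{sec:sharp}. We close with open problems.

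\section{Useful Lemmas}\label{sec:tools}

\subsection{Outline}

If a graph of minimum degree $d$ is built one vertex at a time, its last vertex needs $d$ squares. With a large target, the player can do something else. She builds a graph that lacks only a few edges, arranged so that a square on any one of many vertices supplies a missing edge. If there are $R$ such vertices, she waits about $n/R$ rounds. This waiting time is not concentrated, which makes the threshold coarse.

Lemma~\ref{lem:add} is the building step. Lemma~\ref{lem:union} bounds the number of vertices on which a square can finish the game, and Lemma~\ref{lem:last} turns that into a bound on the winning probability. Implied constants depend only on the fixed parameters $j$, $k$ and $d$.

\subsection{Adding Vertices}

\begin{lemma}\label{lem:add}
Fix $j\ge1$. Let $W$ be a set of at most $n/2$ vertices, and let $A_1,\dots,A_m\subseteq W$ have size at most $j$, where $1\le m\le n/2^{j+2}$. In an expected number of $O(n(m/n)^{1/j})$ rounds, the player can find distinct vertices $y_1,\dots,y_m\notin W$ and join each $y_i$ to all of $A_i$.
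\end{lemma}

\begin{proof}
The player works in stages. Suppose that $m'\ge1$ of the sets are still unserved. At least $n/4$ vertices lie outside $W$ and have not been chosen, so she can give each unserved set its own group of $g=\lfloor n/(4m')\rfloor\ge2^j$ of them. The stage consists of $j$ periods of $\lceil2ng^{-1/j}\rceil$ rounds. When a vertex in the group of $A_i$ receives a square in period $a$, she joins it to the $a$th vertex of $A_i$, if there is one.

Since $1-e^{-2z}\ge z$ for $0\le z\le1/2$, a given vertex receives a square in a given period with probability at least $g^{-1/j}$. The number $Z$ of vertices in a group that receive a square in every period therefore has mean $\mu\ge1$. The events it counts are pairwise negatively correlated, so $\Prob(Z>0)\ge\mu^2/(\mu+\mu^2)\ge1/2$. If $Z>0$, the set is served.

The expected number of unserved sets after $r$ stages is thus at most $m2^{-r}$. A stage lasts $O(n(m'/n)^{1/j})$ rounds. By concavity, the expected total is $O\big(\sum_{r\ge0} n(m2^{-r}/n)^{1/j}\big)=O(n(m/n)^{1/j})$.
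\end{proof}

\subsection{Counting Edges}

Call a variant of the process \emph{tame} if, conditionally on the past, the square equals any given vertex with probability at most $2/n$. We prove our first-moment bounds for all tame processes, because Lemma~\ref{lem:last} needs this.

Consider $T\le n$ rounds and put $q=T/n$. For an integer $D\ge1$, let
\[
X_D=\sum_{v\in[n]}\max\{0,\ (\text{number of squares on }v)-D\}.
\]
This is at most the number of sets of $D+1$ rounds that have the same square. So, in a tame process,
\begin{equation}\label{eq:X}
\E X_D\le\binom T{D+1}\Big(\frac2n\Big)^D=O(nq^{D+1}).
\end{equation}
Summing out-degrees shows that every subgraph $F$ of $G_T$ satisfies
\begin{equation}\label{eq:sparse}
e(F)\le D\,v(F)+X_D.
\end{equation}
For $S\subseteq V(F)$, write $e_F(S)$ for the number of edges of $F$ with at least one end in~$S$.

\begin{lemma}\label{lem:union}
Let $\cF$ be a family of subgraphs of $G_T$, and let $U$ be the union of their vertex sets. There are $F_1,\dots,F_m\in\cF$ such that the \emph{pieces} $S_i=V(F_i)\setminus\bigcup_{j<i}V(F_j)$ are non-empty and partition $U$. Moreover, for every $D\ge1$,
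\[
\sum_{i=1}^m\big(e_{F_i}(S_i)-D|S_i|\big)\le X_D.
\]
\end{lemma}

\begin{proof}
Choose the graphs $F_i$ greedily. An edge counted by $e_{F_i}(S_i)$ meets $S_i$ and lies inside $S_1\cup\dots\cup S_i$, so no edge is counted twice. Now apply~\eqref{eq:sparse} to $F_1\cup\dots\cup F_m$.
\end{proof}

\subsection{The Last Square}

\begin{lemma}\label{lem:last}
Let $\cP$ be a property with $G_0\notin\cP$. Let $U_0\subseteq U_1\subseteq\cdots$ be vertex sets, with $U_s$ a function of $G_s$, such that $G_s\notin\cP$ and $G_{s+1}\in\cP$ together imply $u_{s+1}\in U_s$. Suppose that $\E|U_T|\le R\le n/4$ for every strategy in every tame process. Then
\[
f_\cP(T)\le\min\Big\{\frac{RT}n,\ 1-\frac12e^{-4RT/n}\Big\}.
\]
\end{lemma}

\begin{proof}
The first bound is a union bound over the rounds. For the second, fix a deterministic strategy. Consider the tame process in which $u_{s+1}$ is uniform on $[n]\setminus U_s$ if $|U_s|\le2R$, and uniform on $[n]$ otherwise. In this process the event $|U_T|\le2R$ has probability at least $1/2$, and on this event $G_T\notin\cP$. Each sequence of squares that it can produce in this event is at least $(1-2R/n)^T\ge e^{-4RT/n}$ times as likely in the true process.
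\end{proof}

To prove that a function $\tau\to\infty$ with $\tau\le n$ is a coarse threshold, it is now enough to check two statements for every constant $c>0$.
\begin{itemize}
\item[(U)] $\liminf_{n\to\infty}f_\cP(c\tau)>0$.
\item[(L)] For $T=\lfloor c\tau\rfloor$ and large $n$, Lemma~\ref{lem:last} applies with $RT/n\le Cc^\beta$, where $C,\beta>0$ do not depend on $c$.
\end{itemize}
Indeed, (L) keeps $f_\cP(c\tau)$ away from $1$ and gives $f_\cP(t)\to0$ for $t\ll\tau$. Repeating the strategy from (U) gives $f_\cP(t)\to1$ for $t\gg\tau$. In all our applications $\tau=o(n)$, so $T\le n$ and $R\le n/4$ for large $n$.

\section{Proofs for Cores}\label{sec:cores}

We first dispose of $k=2$, where $\tau=\sqrt n$. For (U), build a star with $\lceil\gamma\sqrt n\rceil$ leaves by Lemma~\ref{lem:add}, with $\gamma>0$ small in terms of $c$, and wait for a square on a leaf. For (L), let $U_s$ be the set of non-isolated vertices of $G_s$, and take $R=2T$.

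From now on $k\ge3$ and $D=\lfloor k/2\rfloor$. Thus $\beta_k=D+2$ if $k$ is odd, and $\beta_k=D+2-1/D$ with $D\ge2$ if $k$ is even.

\subsection{Upper Bound}

\begin{proof}[Proof of (U) for Theorem~\ref{thm:core}]
Put $p=\tau/n$, so that $np^{\beta_k}=1$. Let $\gamma>0$ be a small constant and $w=\lceil\gamma np^{D+1}\rceil$. Let $L=1$ if $k$ is odd, and $L=\lceil p^{-1/D}\rceil$ if $k$ is even. In both cases $w\to\infty$ and $\gamma/p\le wL=O(1/p)$.

The player builds a subgraph $F$ in three phases. The \emph{deficiency} of a vertex of $F$ is $\max\{0,k-\deg_Fv\}$, and $\Delta$ denotes the sum of the deficiencies.

\emph{Phase 1.} She takes $w$ vertices as a first layer. If $k$ is even, she adds $L-1$ more layers of $w$ vertices. Vertex $i$ of a new layer is joined to vertices $i,\dots,i+D-1$ of the previous one, modulo $w$. By Lemma~\ref{lem:add}, the expected time is
\[
O\big(Ln(w/n)^{1/D}\big)=O(\gamma^{1/D}\tau).
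\]
Only the first and last layers are deficient, and $\Delta=kw$ for either parity of $k$.

\emph{Phase 2.} While $\Delta\ge k(D+1)$, she repeats the following step. Let $m=\lfloor\Delta/(D+1)\rfloor\ge k$. List the vertices of $F$, repeating each one consecutively as often as its deficiency. Deal the first $(D+1)m$ entries cyclically into $m$ sets. As $m\ge k$, each set consists of $D+1$ distinct vertices. For each set, add a new vertex joined to it.

A new vertex removes $D+1$ units of deficiency and brings $k-D-1\le D$ units. So each step reduces $\Delta$ by at least $m\ge\Delta/(2D+2)$. The expected durations of the steps are bounded by a geometric series, with sum
\[
O\big(n(w/n)^{1/(D+1)}\big)=O(\gamma^{1/(D+1)}\tau).
\]
At most $kw$ vertices are added in this phase.

\emph{Phase 3.} Now $\Delta<k(D+1)$. In each round she selects a deficient vertex $z$. If the square is a vertex of $F$ that is neither $z$ nor a neighbour of $z$ in $F$, she joins it to $z$, and $\Delta$ drops. This happens with probability at least $(wL-k)/n\ge\gamma/(2\tau)$.

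Choose $\gamma$ so that the first two phases have expected length at most $c\tau/4$. They then end within $c\tau/2$ rounds with probability at least $1/2$. In the remaining rounds, Phase~3 brings $\Delta$ to zero with probability bounded away from zero.
\end{proof}

\begin{proof}[Proof of (U) for Theorem~\ref{thm:small}]
Here $p=\tau/n=(nN)^{-1/4}$. Put $w=\lceil\gamma np^3\rceil$, so that $w\to\infty$ and $\gamma/p\le wN=O(1/p)$.

Let $M=N-3$. Take vertices $y_1,\dots,y_M$, with $y_iy_j$ an edge when $1\le|i-j|\le2$. Add $z_1$ joined to $y_1,y_2,y_M$, then $z_2$ joined to $y_1,y_{M-1},y_M$, and finally $z_3$ joined to $z_1,z_2,y_3$. Every vertex other than $z_3$ has degree at least $4$, and $z_3$ has degree $3$.

The player builds $w$ disjoint copies of this graph in parallel, adding one vertex to every copy at a time. Since $N\sqrt p=N^{7/8}n^{-1/8}\le1$, Lemma~\ref{lem:add} gives expected time
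\[
O\big(N\sqrt{nw}+n(w/n)^{1/3}\big)=O(\gamma^{1/3}\tau).
\]
After that, a square on any $y_i$ with $i\ne3$, in any copy, wins the game. Such a square has probability $\Omega(\gamma/\tau)$ in each round. Choose $\gamma$ as in the previous proof.
\end{proof}

\subsection{Lower Bound}

Call a graph a \emph{near-core} if adding one edge between two of its vertices gives it minimum degree at least $k$. All degrees in a near-core are at least $k$, except for at most two that equal $k-1$. Let $U_s$ be the union of the vertex sets of all near-cores in $G_s$. A $k$-core can first appear in round $s+1$ only if $u_{s+1}\in U_s$, so we have to bound $\E|U_T|$. Throughout this subsection the process is tame, $q=T/n$, and
\[
x=nq^{D+1}.
\]

\begin{proof}[Proof of (L) for Theorem~\ref{thm:core}, $k$ odd]
Let $S$ be a non-empty set of vertices in a near-core $K$. We claim that
\[
e_K(S)\ge D|S|+|S|/6.
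\]
If $|S|\ge3$, this follows from $e_K(S)\ge((2D+1)|S|-2)/2$. If $|S|=1$, then $e_K(S)\ge2D\ge D+1$. If $|S|=2$, then $e_K(S)\ge4D-1\ge2D+1$.

Lemma~\ref{lem:union} now gives $|U_T|\le6X_D$. By~\eqref{eq:X} we may take $R=O(x)$, and then $RT/n=O(nq^{D+2})=O(c^{\beta_k})$.
\end{proof}

For even $k$ this fails, because a $2D$-regular graph has exactly $D$ edges per vertex. Instead we bound the number of pieces, and then use the order in which the squares arrive.

\begin{lemma}\label{lem:pieces}
Let $k=2D$ with $D\ge2$. If Lemma~\ref{lem:union} is applied to any family of near-cores in $G_T$, then the number $m$ of pieces satisfies $\E m=O(x)$.
\end{lemma}

\begin{proof}
Call a graph \emph{dense} if it has $v\ge2$ vertices and at least $Dv-2$ edges. A dense graph has at least four vertices. Let $Z$ be the largest number of vertex-disjoint dense subgraphs of $G_T$. We first show that $\E Z=O(x)$.

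Let $M$ be a minimal dense graph, let $\emptyset\ne S\subseteq V(M)$, and put $W=V(M)\setminus S$.
\begin{itemize}
\item If $|W|\ge2$, then $M[W]$ is not dense, so $e_M(S)\ge D|S|+1$.
\item If $|W|=1$, then $e_M(S)=e(M)\ge D|S|$ and $|S|\ge3$.
\item If $W=\emptyset$, then $e_M(S)\ge D|S|-2$ and $|S|\ge4$.
\end{itemize}
In all cases, $e_{M-e}(S)\ge(D-1)|S|+|S|/4$ for every edge $e$ of $M$.

Let $Y_s$ be the union of the vertex sets of the subgraphs of $G_s$ of the form $M-e$, with $M$ a minimal dense graph. Lemma~\ref{lem:union}, applied with $D-1$, gives $|Y_s|\le4X_{D-1}$ for $s\le T$. The last edge of a minimal dense subgraph is added in a round $s+1$ with $u_{s+1}\in Y_s$, and disjoint subgraphs have different last edges. Hence
\[
\E Z\le T\cdot\frac2n\cdot4\,\E X_{D-1}=O(x).
\]

Now consider a piece $S=S_i$ of the near-core $K=F_i$. Let $b$ be the number of edges of $K$ with exactly one end in $S$. Summing degrees gives $2e(K[S])+b\ge2D|S|-2$, and so
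\[
e_K(S)-D|S|\ge b/2-1.
\]
If $b\ge3$, the left side is at least $1$, as it is an integer. If $b\le2$, it is at least $-1$. In that case $|S|\ge2$, since all degrees in $K$ are at least $3$, and $e(K[S])\ge D|S|-2$. So $K[S]$ is dense, and at most $Z$ pieces have $b\le2$. By Lemma~\ref{lem:union}, at most $X_D+Z$ pieces have $b\ge3$. Thus $m\le X_D+2Z$.
\end{proof}

\begin{proof}[Proof of (L) for Theorem~\ref{thm:small}]
Take $D=2$, and define $U_s$ using only near-cores with at most $N$ vertices. Then $|U_T|\le Nm$. By Lemma~\ref{lem:pieces} we may take $R=O(Nx)$, and $RT/n=O(Nnq^4)=O(c^4)$.
\end{proof}

\begin{proof}[Proof of (L) for Theorem~\ref{thm:core}, $k$ even]
Apply Lemma~\ref{lem:union} to all near-cores in $G_T$. Put $F=F_1\cup\dots\cup F_m$ and $U=U_T=V(F)$. All degrees in $F$ are at least $2D$, except for at most $2m$ that equal $2D-1$.

Call $v\in U$ \emph{regular} if the following hold: $v$ receives exactly $D$ squares; $v$ has out-degree $D$ in $F$; and for each of its out-edges, the head receives no square after the round in which that edge is added. Let $I$ be the number of irregular vertices in $U$, and let $A$ be the number of edges of $F$ directed out of them.

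\emph{Step 1: $\E(I+A)=O(x)$.} Let $\ell$ be the number of vertices with out-degree less than $D$ in $F$. From
\[
D|U|-m\le e(F)\le D|U|+X_D-\ell
\]
we get $\ell\le X_D+m$. At most $X_D$ vertices receive more than $D$ squares.

Every other irregular vertex gives $D$ rounds with a common square, a round $s$ among them, and a later round $s'$ with $u_{s'}=v_s$. The round $s'$ is not among the $D$ rounds, because $v_s\ne u_s$. There are $O(T^{D+1})$ choices for these rounds. Each choice prescribes the squares of $D$ rounds in terms of earlier history, so it occurs with probability at most $(2/n)^D$. The expected number of such vertices is therefore $O(x)$.

Together with Lemma~\ref{lem:pieces}, this gives $\E I=O(x)$. Finally, $A\le DI+X_D$.

\emph{Step 2: for every $s$, at most $2m+A$ regular vertices receive squares both up to round $s$ and after it.} Let $Y$ be the set of regular vertices that receive a square after round $s$. Each has out-degree $D$ in $F$, so at least $D|Y|-2m$ edges of $F$ have their head in $Y$.

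A regular vertex outside $Y$ sends no edge to $Y$, since its out-edges are added by round $s$ and their heads receive no later square. So at least $D|Y|-2m-A$ edges go from $Y$ to $Y$. Of the $D|Y|$ edges directed out of vertices of $Y$, at most $2m+A$ therefore end outside $Y$.

If $v\in Y$ receives a square in one of the first $s$ rounds, then the edge added in that round ends outside $Y$, by the regularity of $v$. This proves the claim.

\emph{Step 3.} Split the $T$ rounds into $L=\lceil q^{-1/D}\rceil$ intervals, each of length at most $2T/L$. By Step~2, at most $L(2m+A)$ regular vertices receive squares in two different intervals. Every other regular vertex receives $D$ squares in a single interval. The expected number of such vertices is at most
\[
L\Big(\frac{2T}L\Big)^D\Big(\frac2n\Big)^{D-1}=O\Big(\frac x{qL^{D-1}}\Big)=O(xq^{-1/D}).
\]
Hence we may take $R=O(xq^{-1/D})$, and $RT/n=O(nq^{D+2-1/D})=O(c^{\beta_k})$.
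\end{proof}

\section{Proofs for a Single Graph}\label{sec:graph}

In this section we prove Theorem~\ref{thm:graph}. Put $D=d-2\ge3$, so that
\[
\tau=(n^{D+1}/N)^{1/(D+2)}.
\]

\subsection{The Graph}

We first define an acyclic directed graph $H^-$, whose edges point from vertices built later to vertices built earlier. It has three parts.

\emph{Hubs.} There are $D$ hubs, listed in a fixed order. They have no out-edges.

\emph{The body.} Take a complete binary tree with $N$ leaves and root $\rho$. Replace each node $a$ by four vertices $a_0,a_1,a_2,a_3$, with edges
\[
a_0\to a_1,\quad a_0\to a_2,\quad a_0\to a_3,\quad a_1\to a_2,\quad a_2\to a_3.
\]
For each child $b$ of $a$, add the edges
\[
a_1\to b_0,\quad a_2\to b_0,\quad a_3\to b_1.
\]
All out-degrees are now at most $3$. Raise each of them to exactly $D$ by adding edges to an initial segment of the hubs.

\emph{The tail.} Let $r=D^2+4$, and add vertices $z_1,\dots,z_r$ of out-degree $D+1$. The vertex $z_1$ points to $\rho_0$, $\rho_1$ and $D-1$ hubs. The vertex $z_2$ points to $z_1$, $\rho_0$ and $D-1$ hubs. For $i\ge3$, the vertex $z_i$ points to $z_{i-1}$ and all the hubs.

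Every vertex of the body has in-degree exactly $2$. Let $H=H_n$ be the graph underlying $H^-$, together with a \emph{closing edge} $z_ra_3$, where $a$ is a leaf. Automorphisms of the rooted tree extend to automorphisms of $H^-$ that fix the hubs and the tail. So, up to isomorphism, $H$ does not depend on the leaf $a$. It has $\Theta(N)$ vertices.

\begin{lemma}\label{lem:H}
Every non-empty $S\subseteq V(H)$ satisfies $e_H(S)\ge D|S|+2$.
\end{lemma}

\begin{proof}
Suppose first that $S$ contains no hub. Then at least $D|S|$ edges of $H^-$ are directed out of vertices of $S$. As $H^-$ is acyclic, some $v\in S$ has no in-edge from $S$. If $v$ is in the body, its two in-edges give the two further edges. If $v=z_i$, it has one additional out-edge. It also meets either the edge from $z_{i+1}$ or the closing edge, and neither has been counted.

Now suppose that $S$ contains a hub. Count $D$ out-edges for each of the at least $|S|-D$ vertices of $S$ that are not hubs. Each of $z_3,\dots,z_r$ gives one more edge: its additional out-edge if it lies in $S$, and an edge to a hub in $S$ otherwise. So $e_H(S)\ge D(|S|-D)+r-2=D|S|+2$.
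\end{proof}

In particular, $H$ has minimum degree at least $D+2$. Since $H^-$ is acyclic with out-degrees at most $D+1$, the degeneracy of $H$ is exactly $D+2=d$.

\subsection{Upper Bound}

\begin{proof}[Proof of (U) for Theorem~\ref{thm:graph}]
Put $p=\tau/n$. Then $np^{D+1}=1/(pN)$, and this tends to infinity because $N\ll n^{1/(D+1)}$. Let $w=\lceil\gamma np^{D+1}\rceil$. The player builds $w$ copies of $H^-$ that share their hubs and are otherwise disjoint.

She builds the bodies level by level, starting from the leaves. Each level takes four applications of Lemma~\ref{lem:add} with $j=D$, for the vertices $a_3,a_2,a_1,a_0$ in this order. The levels halve in size, so the expected time is $O(n(wN/n)^{1/D})$. This is $o(\tau)$, since $wN/n=O(1/(np))=o(p^D)$.

The tails take $r$ applications with $j=D+1$, and expected time
\[
O\big(n(w/n)^{1/(D+1)}\big)=O(\gamma^{1/(D+1)}\tau).
\]
After that, a square on $a_3$, for any leaf $a$ of any copy, lets her add a closing edge. Such a square has probability $wN/n\ge\gamma/\tau$ in each round. Choosing $\gamma$ small in terms of $c$ proves (U).
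\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of (L) for Theorem~\ref{thm:graph}]
Let $U_s$ be the union of the vertex sets of all subgraphs of $G_s$ that are isomorphic to $H-e$ for some edge $e$. A copy of $H$ can first appear in round $s+1$ only if $u_{s+1}\in U_s$.

By Lemma~\ref{lem:H}, each piece contributes at least $1$ to the sum in Lemma~\ref{lem:union}. So there are at most $X_D$ pieces, and $|U_T|\le v(H)X_D$. By~\eqref{eq:X} we may take $R=O(Nnq^{D+1})$, and $RT/n=O(Nnq^{D+2})=O(c^{D+2})$.
\end{proof}

If $N\to\infty$, the same bound holds when the game starts from any graph with a bounded number of edges. Such edges add only $O(1)$ to the right side of~\eqref{eq:sparse}, while $nq^{D+1}\to\infty$. So even a free clique of any fixed order leaves the threshold coarse and of the same order.

\section{Proofs of Sharpness}\label{sec:sharp}

\subsection{Outline}

Theorem~\ref{thm:main}(a) follows from the next statement.

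\begin{theorem}\label{thm:boost}
Let $t\ll n^{1/2}$ or $n^{1/2}\ll t\ll n^{2/3}$, and fix $\theta,\varepsilon>0$. If $\cP$ is a property with $f_\cP(t)\ge\theta$, then $f_\cP((1+\varepsilon)t)\to1$.
\end{theorem}

To see this, let $\tau^*$ be the least integer with $f_\cP(\tau^*)\ge1/2$. It lies in the same range as the threshold $\tau$, so $f_\cP((1+\varepsilon)\tau^*)\to1$. Suppose that $f_\cP((1-\varepsilon)\tau^*)$ stayed away from zero along a subsequence. Theorem~\ref{thm:boost}, applied along that subsequence, would give $f_\cP((1-\varepsilon^2)\tau^*)\to1$, contrary to the choice of $\tau^*$.

To prove Theorem~\ref{thm:boost}, the player simulates a winning game. Lemma~\ref{lem:steer} shows that she can do so by ignoring a small fraction of the squares and forcing a bounded number of others. Lemma~\ref{lem:rebuild} shows that a forced square is cheap unless it lies in a small exceptional set. Below $n^{2/3}$, a typical game never meets that set.

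\subsection{Steering the Squares}

\begin{lemma}\label{lem:steer}
Let $A\subseteq[n]^t$ have density $\theta>0$, and let $\kappa>0$. There is a randomized procedure that reads independent uniform elements of $[n]$, called offers, and writes a sequence in $A$ one entry at a time. Each entry is of one of two kinds.
\begin{itemize}
\item An \emph{accepted} entry is the last of a run of offers. Conditionally on the past, the length of the run is geometric with mean $1+\kappa$.
\item A \emph{forced} entry is chosen without reading any offer.
\end{itemize}
The expected number of forced entries is at most $\log(1/\theta)/\log(1+\kappa)$.
\end{lemma}

\begin{proof}
For a sequence $\sigma$ of length at most $t$, let $h(\sigma)$ be the proportion of its extensions to length $t$ that lie in $A$. Suppose that $\sigma$ has been written and $h(\sigma)>0$.

If some $y$ has $h(\sigma y)\ge(1+\kappa)h(\sigma)$, force such a $y$. Otherwise, read offers until one is accepted, where an offer $y$ is accepted with probability $h(\sigma y)/((1+\kappa)h(\sigma))$. The average of $h(\sigma y)$ over $y$ is $h(\sigma)$. So each offer is accepted with probability $1/(1+\kappa)$, and the new entry equals $y$ with probability $h(\sigma y)/(nh(\sigma))$. In both cases $h$ stays positive, so the final sequence lies in $A$.

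Let $g$ be the number of entries forced so far, and consider $(1+\kappa)^g/h(\sigma)$. A forced entry does not increase this quantity. An accepted entry multiplies it, in expectation, by
\[
\sum_{y:\,h(\sigma y)>0}\frac{h(\sigma y)}{nh(\sigma)}\cdot\frac{h(\sigma)}{h(\sigma y)}\le1.
\]
It starts at $1/\theta$, and at the end $h=1$. So the final value of $g$ satisfies $\E(1+\kappa)^g\le1/\theta$, and Jensen's inequality finishes the proof.
\end{proof}

\subsection{Rebuilding a Subtree}

\begin{lemma}\label{lem:rebuild}
Let $\Gamma$ be a graph on $[n]$ with at most $t=o(n)$ edges that becomes a forest when at most $K$ edges are deleted. There is a set $B(\Gamma)$ of $O(K+t/\sqrt n)$ vertices with the following property. If $u\notin B(\Gamma)$ and $v\ne u$, then a player who has a copy of $\Gamma$ can obtain a copy of $\Gamma+uv$ in an expected number of $O(\sqrt n)$ rounds.
\end{lemma}

\begin{proof}
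Let $F$ be the forest, with a root in each component. Put the ends of the deleted edges into a set $Z$. Next, as long as some vertex has more than $\sqrt n$ remaining descendants, counting itself, take a deepest such vertex, put it into $Z$, and discard it with its descendants. This adds at most $2t/\sqrt n$ vertices. Finally, close $Z$ under least common ancestors, which at most doubles its size.

Every component $C$ of $F-Z$ has at most $\sqrt n$ vertices. At most one vertex of $Z$ has its parent in $C$, since the least common ancestor of two such vertices would lie in $C$. The deleted edges do not meet $C$. So at most two edges of $\Gamma$ leave $C$, one upwards and one downwards, and at most $|Z|$ components have two such edges.

Let $B(\Gamma)$ consist of $Z$ and of the vertices that are incident with two edges leaving their component. Then $|B(\Gamma)|\le2|Z|=O(K+t/\sqrt n)$.

Let $u\notin B(\Gamma)$ lie in the component $C$. We may assume that $uv\notin E(\Gamma)$. Delete the vertices of $C$ from $\Gamma+uv$ one by one, always choosing a remaining vertex of $C$ of smallest current degree.

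We claim that this degree is always at most $2$. Suppose that the remaining set $S\subseteq C$ has all degrees at least $3$. Tree edges inside $S$ contribute at most $2(|S|-1)$ to the degree sum. The edges of $\Gamma$ leaving $C$ contribute at most $2$, and so does $uv$. Hence $|S|\le2$. If $|S|=2$, all these bounds are attained, so $S=\{u,v\}$ spans a tree edge, contrary to $uv\notin E(\Gamma)$. If $|S|=1$, its vertex meets $uv$ and both edges leaving $C$. That vertex is then $u$, contrary to $u\notin B(\Gamma)$. The claim follows.

Next we show that few vertices are deleted with degree $2$. Let $C_0$ be the smallest subtree of $C$ that contains the ends in $C$ of $uv$ and of the edges leaving $C$. While any vertex of $C\setminus C_0$ remains, one of them has degree at most $1$. So all of them are deleted before any vertex of degree $2$. The tree $C_0$ consists of at most six vertices joined by at most five paths. Once an inner vertex of such a path is deleted, its other inner vertices are deleted before the next vertex of degree $2$. So at most eleven vertices are deleted with degree $2$.

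The player keeps the images of the non-isolated vertices of $\Gamma+uv$ outside $C$. She finds new images for the vertices of $C$ in the reverse order of deletion, using Lemma~\ref{lem:add} with $m=1$. A vertex with at most one edge to place costs $O(1)$ rounds in expectation, and a vertex with two costs $O(\sqrt n)$. The total is $O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
We may assume that $t$ is an integer. Call a round a \emph{collision} if its square is not isolated at that time. Under any strategy, the expected number of collisions in $t$ rounds is at most $2t^2/n$. Deleting the edges added in collisions leaves a forest.

Suppose that $t\ll n^{1/2}$. Then a.a.s.\ there is no collision, so $\cP$ contains a forest with at most $t$ edges. The player can a.a.s.\ build any such forest in $t$ rounds. She places the roots arbitrarily, and lets each square become the next vertex, joined to its parent. This fails only if some square is already in use, which has probability $O(t^2/n)$.

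Now suppose that $n^{1/2}\ll t\ll n^{2/3}$. Choose $K$ with $t^2/n\ll K\ll n/t$. Fix a deterministic strategy that wins in $t$ rounds with probability at least $\theta$, and let $\Gamma(\sigma)$ be the graph it builds from a sequence $\sigma$ of squares. If $\sigma$ has at most $K$ collisions, fix a set $B(\Gamma(\sigma))$ as in Lemma~\ref{lem:rebuild}. It has $O(K)$ vertices, because $t/\sqrt n\le t^2/n$.

Let $A$ be the set of $\sigma=(\sigma_1,\dots,\sigma_t)\in[n]^t$ such that $\Gamma(\sigma)\in\cP$, there are at most $K$ collisions, and
\[
\sigma_{i+1}\notin B(\Gamma(\sigma_1,\dots,\sigma_i))\qquad\text{for all }0\le i<t.
\]
The density of $A$ is at least $\theta-O(t^2/(nK))-O(tK/n)=\theta-o(1)$.

The player runs the procedure of Lemma~\ref{lem:steer} for $A$, with $\kappa=\varepsilon/3$. She maintains a permutation $\varphi$ of $[n]$ that maps $\Gamma(\sigma)$ into her graph, where $\sigma$ is the sequence written so far. A square $u_s$ is passed to the procedure as the offer $\varphi^{-1}(u_s)$. Since $\varphi$ depends only on the past, the offers are independent and uniform. Rounds with rejected offers are played arbitrarily.

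When an entry $u$ is written, the fixed strategy answers with a circle $v$. If $u$ was accepted, the player adds the edge $\varphi(u)\varphi(v)$ in that round. If $u$ was forced, then $\sigma u$ extends to a member of $A$, so $u\notin B(\Gamma(\sigma))$. She then applies Lemma~\ref{lem:rebuild} and updates $\varphi$.

At the end her graph contains a copy of $\Gamma(\sigma)\in\cP$. By Chebyshev's inequality, the accepted entries a.a.s.\ use at most $(1+2\kappa)t$ rounds. The forced entries use $O_{\theta,\varepsilon}(\sqrt n)=o(t)$ rounds in expectation, and so a.a.s.\ at most $\kappa t$. Thus she a.a.s.\ wins within $(1+\varepsilon)t$ rounds.
\end{proof}

\section{Open Problems}

One interval of exponents is missing from Theorem~\ref{thm:main}. Our examples all contain a $k$-core, and above $n^{2/3}$ they need $k\ge4$. By Theorem~\ref{thm:core}, no $4$-core can be built before $n^{5/7}$, so an example in this interval would need a different mechanism.

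\begin{problem}
Is $n^\alpha$ a coarse threshold of some property when $2/3<\alpha<5/7$?
\end{problem}

In Theorem~\ref{thm:graph} the winning probability is $O(c^d)$ at time $c\tau$, and $d$ grows as $\alpha$ approaches $1$. So our construction does not reach the linear range, which contains the most studied properties.

\begin{problem}
Does every property with threshold $n$, or more generally $n^{1-o(1)}$, have a sharp threshold?
\end{problem}

A graph that is not $k$-colourable has a non-empty $k$-core. By Theorems~\ref{thm:fixed} and~\ref{thm:core}, the threshold for non-$k$-colourability therefore lies between $n^{1-1/\beta_k}$ and $n^{1-1/k}$. These bounds agree for $k\le3$. The first open case is $k=4$, where they are $n^{5/7}$ and $n^{3/4}$.

\begin{problem}
For fixed $k\ge4$, can the player a.a.s.\ build a graph of chromatic number greater than $k$ in $o(n^{1-1/k})$ rounds?
\end{problem}

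\end{document}
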